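\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\begin{titlepage}
\thispagestyle{empty}
\begin{center}
{\Large\bf Electric-magnetic duality, conformal invariance\\[2mm] and causality for $N$ vector fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
We find all energy densities of $N$ abelian vector fields in 4-dimensional flat spacetime which contain no derivatives of the field strengths, are invariant under the duality group $\mathrm U(N)$, and generate the conformal algebra through Dirac's bracket relation. For $N=1$ the answer is known to be the ModMax and Bialynicki-Birula theories. We show that for every $N$ the smooth solutions belong, locally on a dense open set, to two explicit families. One contains a free function of $\min(N,3)-1$ variables and the other a free constant. For two fields we prove that a function in the first family defines a causal interacting theory exactly when it comes from a symmetric norm on the plane. For every $N$, each symmetric norm on $\mathbb R^{\min(N,3)}$ gives a positive energy density which satisfies the conformal algebra on all of phase space and admits no superluminal shock. One norm gives a $\mathrm U(N)$ extension of the ModMax Lagrangian in closed form.
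\end{abstract}
\end{titlepage}

\section{Introduction}
The source-free Maxwell equations keep their form when the electric and magnetic fields are rotated into each other \cite{DT}. With $N$ vector fields this rotation grows to the group $\mathrm U(N)$ \cite{GZ}. It acts on the index $I=1,\dots,N$ of
\begin{equation}
Z^I=\vec D^I+i\vec B^I ,
\end{equation}
where $\vec D^I$ is the electric displacement and $\vec B^I$ the magnetic induction. The question of this paper is which interactions keep both this symmetry and conformal symmetry.

The natural tool is due to Dirac \cite{Dirac}. Let $U$ be the energy density and $\vec K$ the momentum density, and write $U[f]=\int fU\,d^3x$ and $K[\xi]=\int\vec\xi\cdot\vec K\,d^3x$. The Poincar\'e algebra holds if $U$ is a rotation scalar and
\begin{equation}\label{dirac}
\{U[f],U[g]\}=K[g\nabla f-f\nabla g].
\end{equation}
For one vector field, Bunster and Henneaux \cite{BH} obtained this relation, or its Carrollian contraction, from duality invariance and closure of the algebra. Moon, Lee, Lee and Oh \cite{MLLO} showed that it gives the whole conformal algebra when $U$ has dimension four, and offered the Maxwell density as an example.

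The case $N=1$ has since been settled. Bandos, Lechner, Sorokin and Townsend \cite{BLST} proved that the only positive solutions are the Bialynicki-Birula density $U=|\vec K|$ \cite{BB} and the one-parameter ModMax family, which includes Maxwell theory. Russo and Townsend \cite{RT1,RT2} proved that a duality invariant theory with generating function $\ell$ and a weak-field limit is causal exactly when $\ell'\ge1$ and $\ell''\ge0$.

Less is known for $N>1$. Models with $\mathrm U(N)$ duality have been built by perturbation theory and by auxiliary fields \cite{AT,ABMZ,IZ}. Closest to our work is that of Ivanov and Zupnik \cite{IZ}, who describe such models by an invariant analytic interaction of auxiliary bispinors and obtain the Lagrangians as infinite series. In this kind of formalism a homogeneous interaction gives a conformal model \cite{Kuz}. We know of no earlier classification of the conformal energy densities for $N>1$, and of no causality criterion for them.

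In this paper we ask {\it which $\mathrm U(N)$ invariant energy densities generate the conformal algebra, and which of them are causal}. Throughout, $r=\min(N,3)$.

In section \ref{sec2} we solve the conditions of \cite{MLLO} for every $N$. {\bf There are exactly two families of solutions}, (\ref{typeI}) and (\ref{typeII}). The generic member of the first is a Hamiltonian form of the construction of \cite{IZ} with a homogeneous interaction. The second is a one-parameter deformation of the Bialynicki-Birula theory, and it is not contained in the first.

In section \ref{sec3} we obtain an exact causality criterion for the first family and solve it for $N=2$: {\bf the causal interacting theories correspond to symmetric norms}. For every $N$ we then construct a globally defined theory from each symmetric norm. The simplest one is
\begin{equation}\label{closed}
\mathcal L=\cosh\gamma\,\re\Tr\varphi+\sinh\gamma\,\Tr\sqrt{\varphi\bar\varphi},\qquad
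\varphi^{IJ}=\tfrac12(\vec E^I+i\vec B^I)\cdot(\vec E^J+i\vec B^J),
\end{equation}
with $\gamma\ge0$. For $N=1$ this is ModMax.

Two limitations should be stated. For $N\ge3$ we prove that the norm condition is sufficient for causality, but we do not claim that it is necessary. Also, our brackets are Poisson brackets. They obey the rules by which commutators are evaluated in \cite{MLLO}, but we make no claim about operator ordering or anomalies.

\section{Conditions for a theory of $N$ vector fields to be conformal}\label{sec2}
In this section we reduce the conformal algebra to algebraic conditions on $U$ and solve them.

We regard $Z$ as a complex $N\times3$ matrix with rows $Z^I$ and columns $Z_s$, and put $\ip{Z}{Z'}=\re\Tr Z^\dagger Z'$. The dot product on $\mathbb C^3$ is bilinear. Vector operations act on each row, and a sum over $I$ is understood in expressions such as $D\times B$ and $E\cdot D$. The fields obey $\nabla\cdot Z=0$, surface terms are dropped, and the bracket is
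\begin{equation}
\{F,F'\}=\int\Big\langle\frac{\delta F}{\delta Z},-i\nabla\times\frac{\delta F'}{\delta Z}\Big\rangle d^3x .
\end{equation}
In this section $U(Z)$ is a smooth function on an open set of matrices. Its gradient $W=E+iH$ is defined by $dU=\ip{W}{dZ}$, so the field equation is $\dot Z=-i\nabla\times W$.

\paragraph{Conformal algebra}
At time zero the fifteen generators are $U[f]$ with $f=1,x_s,x^2$, and $K[\xi]$ with $\xi$ one of the ten conformal Killing vectors of space. These vectors satisfy $\partial_t\xi_s=\sigma\delta_{st}+\omega_{st}$ with $\omega$ antisymmetric, where $s,t$ are spatial indices. The conformal algebra consists of (\ref{dirac}) and
\begin{equation}\label{alg}
\{K[\xi'],K[\xi]\}=K[\xi\cdot\nabla\xi'-\xi'\cdot\nabla\xi],\qquad
\{U[f],K[\xi]\}=U[\xi\cdot\nabla f-\sigma f].
\end{equation}
As in \cite{Dirac,MLLO}, we impose these relations on the densities, that is, for arbitrary $f$ and $g$. The last one then says that $U$ is a scalar of dimension four.

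\paragraph{Momentum density}
The momentum density is $\vec K(Z)=D\times B$, so that $K_3=\im Z_1^\dagger Z_2$ and cyclically. The gradient of $\xi\cdot K$ is $i\xi\times Z$. Hence
\begin{equation}\label{lie}
\{Z,K[\xi]\}=\nabla\times(\xi\times Z)=(Z\cdot\nabla)\xi-(\xi\cdot\nabla)Z-(\nabla\cdot\xi)Z .
\end{equation}
This is minus the Lie derivative of a vector density, and the first relation in (\ref{alg}) follows.

\paragraph{Energy density}
Using (\ref{lie}) and integrating by parts, we find
\begin{align}
\{U[f],U[g]\}&=\int(g\nabla f-f\nabla g)\cdot(E\times H)\,d^3x,\\
\{U[f],K[\xi]\}&=U[\xi\cdot\nabla f-\sigma f]\nonumber\\
&\quad+\int f\big[2\sigma(2U-\ip ZW)+\omega_{st}\re W_s^\dagger Z_t\big]d^3x .
\end{align}
Duality invariance means that $\ip{W}{uZ}=0$ for every anti-Hermitian $u$. The full set of conditions is therefore
\begin{equation}\label{cond}
\begin{aligned}
&\text{(a) } ZW^\dagger \text{ is Hermitian}, &\qquad&\text{(b) } \re Z^\dagger W \text{ is symmetric},\\
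&\text{(c) } \im W^\dagger W=\im Z^\dagger Z, &&\text{(d) } 2U=\ip ZW .
\end{aligned}
\end{equation}
They express duality, rotation invariance, Dirac's relation and dimension four.

Put $X=\frac12(Z+W)$ and $Y=\frac12(Z-W)$. We have
\[
ZW^\dagger-WZ^\dagger=2(YX^\dagger-XY^\dagger),\qquad
4Y^\dagger X=(Z^\dagger Z-W^\dagger W)+(Z^\dagger W-W^\dagger Z).
\]
In the second formula the antisymmetric part of the first term is imaginary, and that of the second term is real. So (a), (b) and (c) are together equivalent to
\begin{equation}\label{XY}
XY^\dagger=YX^\dagger,\qquad Y^\dagger X=X^T\bar Y .
\end{equation}
These equations are invariant under $(X,Y)\to(\bar Y,\bar X)$ and under
\begin{equation}\label{group}
(X,Y)\to(\Omega XO,\ \Omega Y\bar O),\qquad \Omega\in\mathrm U(N),\quad O\in\mathrm O(3,\mathbb C).
\end{equation}
Here $O$ multiplies $E+iB$ and $D+iH$ from the right, so for $\det O=1$ it is a Lorentz transformation.

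Call a matrix {\it degenerate} if its row space contains a nonzero vector orthogonal to all its rows. We solve (\ref{XY}) in two cases.

\paragraph{The nondegenerate case}
Suppose that neither $X$ nor $Y$ is degenerate. By Takagi's theorem \cite{HJ}, a complex symmetric matrix can be written as $\Omega\Sigma\Omega^T$ with $\Omega$ unitary and $\Sigma$ diagonal and nonnegative. We use it to make $XX^T$ diagonal. A row of $X$ with zero square is then orthogonal to all rows, and so vanishes. The other rows are multiples of orthonormal vectors, which extend to an orthonormal basis of $\mathbb C^3$. Thus (\ref{group}) brings $X$ to the form $\diag(x_1,\dots,x_k,0,\dots)$ with $x_I>0$.

Now (\ref{XY}) says that $Y$ is block diagonal and that its $k\times k$ block obeys
\[
x_I\bar Y_{JI}=x_JY_{IJ},\qquad x_JY_{JI}=x_IY_{IJ}.
\]
Hence $Y_{IJ}=0$ if $x_I\ne x_J$, and $Y_{IJ}=Y_{JI}$ is real otherwise. A real rotation which commutes with $\diag(x_I)$ diagonalizes this block. The other block of $Y$ is nondegenerate, and the argument used for $X$ diagonalizes it without changing $X$. Therefore
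\begin{equation}\label{nf}
X=\Omega xO,\qquad Y=\Omega y\bar O .
\end{equation}
From here on $x,y$ are real diagonal $r\times r$ matrices, $\Omega$ is $N\times r$ with $\Omega^\dagger\Omega=1$, and $O$ is $r\times3$ with $OO^T=1$. Put $z=x+y$ and $w=x-y$, and let $O^I$ be the rows of $O$. Together with (d) we obtain
\begin{equation}\label{typeI}
\begin{gathered}
Z=\Omega\,(z\re O+iw\im O),\qquad W=\Omega\,(w\re O+iz\im O),\\
U=\frac12\sum_{I=1}^r z_Iw_I\;O^I\cdot\bar O^I .
\end{gathered}
\end{equation}

\paragraph{The degenerate case}
By the symmetry $(X,Y)\to(\bar Y,\bar X)$ we may assume that $X$ is degenerate. Then there is a vector $m=X^Ta\neq0$ with $Xm=0$, and in particular $m\cdot m=0$. The first equation in (\ref{XY}) gives $\bar Ym=\bar XY^Ta$, so $\bar Ym$ lies in the range of $\bar X$. The second gives $X^T\bar Ym=0$, so $\bar Ym$ is orthogonal to that range in the Hermitian product. Hence
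\begin{equation}\label{null}
Xm=0,\qquad Y\bar m=0 .
\end{equation}
After rescaling $m$, choose right-handed axes in which $m=(1,i,0)$, and call the third axis $n$. Equation (\ref{null}) becomes $W_1=-iZ_2$ and $W_2=iZ_1$.

Suppose that $Z_3\ne0$. Condition (a) says that $Z_3W_3^\dagger$ is Hermitian, so $W_3=\lambda Z_3$ with $\lambda$ real. Condition (c) becomes
\begin{equation}\label{crit}
K_s+\lambda\re Z_s^\dagger Z_3=0,\qquad s=1,2 .
\end{equation}
Together with (d), this means that
\begin{equation}\label{typeII}
U=n\cdot\vec K+\frac\lambda2\sum_I\big[(n\cdot\vec D^I)^2+(n\cdot\vec B^I)^2\big],\qquad
\text{stationary in } n\in S^2 .
\end{equation}
Moreover $W$ is the gradient of the right side at fixed $n$ and $\lambda$. If instead $Z_3=0$, then $\vec K$ is parallel to $n$ and (d) gives (\ref{typeII}) with $\lambda=0$.

\paragraph{Integrability}
So far we have worked at a single point $Z$. It remains to impose $dU=\ip{W}{dZ}$.

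The data $(\Omega,z,w,O)$ or $(n,\lambda)$ can be chosen to depend smoothly on $Z$ near each point of a dense open set. Indeed, the cases above are semialgebraic sets of pairs $(X,Y)$. A semialgebraic surjection has a semialgebraic section, and the domain of a semialgebraic map is a finite union of submanifolds on each of which the map is smooth \cite{BCR}. The preimages of these submanifolds under $Z\mapsto(X,Y)$ are finitely many locally closed sets covering the domain of $U$. The union of their interiors is therefore dense.

In the degenerate case with $Zn\ne0$, stationarity in $n$ gives
\[
dU=\ip{W}{dZ}+\tfrac12|Zn|^2d\lambda ,
\]
so $\lambda$ is constant. Conversely, take any constant $\lambda$ and any smooth branch $n(Z)$ of stationary points in (\ref{typeII}). Then (a), (b) and (d) follow from the invariance and homogeneity of that expression, and (c) is (\ref{crit}).

In the nondegenerate case, $\Omega^\dagger d\Omega$ is anti-Hermitian and $dO\,O^T$ is antisymmetric. Hence
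\[
\ip{Y}{dX}=y\cdot dx+\re\Tr\big[xy\,(\Omega^\dagger d\Omega+dO\,O^T)\big]=y\cdot dx ,
\]
and likewise $\ip{X}{dY}=x\cdot dy$. With $U=\frac12\ip ZW$ this gives
\[
dU-\ip{W}{dZ}=\ip{Y}{dX}-\ip{X}{dY}=\tfrac12(z\cdot dw-w\cdot dz).
\]
The integrability condition is therefore
\begin{equation}\label{cone}
z\cdot dw=w\cdot dz .
\end{equation}
It implies $\sum_I dz_I\wedge dw_I=0$, so the map $Z\mapsto(z,w)$ has rank at most $r$. On the other hand, $\Omega$ and $O$ contain
\[
(2Nr-r^2)+(5r-r^2)=6N-r
\]
real parameters, where we used $(N-r)(r-3)=0$. The $6N$ components of $Z$ are recovered from $(\Omega,z,w,O)$, so the rank is also at least $r$. Thus $(z,w)$ fills an $r$-dimensional submanifold $\Lambda\subset\mathbb R^{2r}$ on which (\ref{cone}) holds. We call such a $\Lambda$ a Lagrangian cone.

Conversely, (\ref{nf}) always solves (\ref{XY}). So for every Lagrangian cone, (\ref{typeI}) solves (\ref{cond}) on any patch of parameters where $Z$ is a coordinate. We have proved the following.

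\medskip\noindent
{\bf Result 1.} {\it Let $U(Z)$ be smooth and $\mathrm U(N)$ invariant, and let it satisfy (\ref{dirac}) and (\ref{alg}). Near each point of a dense open subset of its domain, $U$ is given either by (\ref{typeI}) with $(z,w)$ on a Lagrangian cone in $\mathbb R^{2r}$, or by (\ref{typeII}) with a constant $\lambda$. Conversely, every smooth branch of either formula has all these properties.}
\medskip

For $N=1$ the cone is a line. The line $z=e^\gamma w$ gives ModMax, and the stationary point $n=\vec K/|\vec K|$ gives $U=|\vec K|$, in agreement with \cite{BLST}.

For $N\ge2$ the second family is not contained in the first. To see this, take a point of (\ref{typeII}) where $Z$ has rank at least two. By (\ref{null}), the row spaces of $X$ and $\bar Y$ lie in the plane spanned by $m$ and $n$. The nondegenerate subspaces of this plane are zero and the lines other than $\mathbb Cm$. If $X$ and $Y$ were both nondegenerate, their columns would thus be multiples of $Xn$ and $Yn$. These are both multiples of $Zn$, so $Z$ would have rank at most one.

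\section{Causality and conformal 4-$d$ vector theories}\label{sec3}
Every state in (\ref{typeI}) is a duality and Lorentz transform of a {\it rest state} $Z=z$, $W=w$, where the diagonal matrices are padded with zeros. Propagation inside the light cone is an invariant property, so we test it on rest states. We call a rest state {\it generic} if the $w_I^2$ are distinct and nonzero. We call a theory of the first family {\it causal} if, at each generic rest state, $U$ has a positive definite Hessian and no linearized plane wave has speed greater than one.

A positive Hessian gives $\delta z\cdot\delta w>0$ along $\Lambda$, so $\Lambda$ is locally a graph over $w$. By (\ref{cone}), $z$ is then the gradient of $\ell=\frac12z\cdot w$. In terms of $V_I=\frac12w_I^2$,
\begin{equation}\label{ell}
z_I=g_Iw_I,\qquad g_I=\frac{\partial\ell}{\partial V_I},\qquad \ell \text{ homogeneous of degree one in }V .
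\end{equation}
Permutations of the $V_I$ are among the transformations (\ref{group}). We therefore consider the theories generated by a smooth symmetric $\ell$ on the whole region $V_I>0$. For $N=1$, $\ell$ is the generating function used in \cite{RT1,RT2}.

\paragraph{Small perturbations}
At a generic rest state, varying (\ref{typeI}) gives
\begin{equation}
\begin{aligned}
\delta Z&=\delta z+uz+z\re o+iw\im o,\\
\delta W&=\delta w+uw+w\re o+iz\im o,
\end{aligned}
\end{equation}
with $u$ anti-Hermitian and $o$ complex antisymmetric. The real and imaginary parts depend on separate parameters. We put $e=\delta E$ and $b=\delta B$, and split the Hessian as
\[
\ip{\delta Z}{\delta W}=Q_e+Q_m,\qquad Q_e=e\cdot\delta D,\qquad Q_m=b\cdot\delta H .
\]
The entries are of three kinds.

On the diagonal, $\delta D_{II}=g_Ie_{II}+\sum_J\ell_{IJ}w_Iw_Je_{JJ}$ and $b_{II}=g_I\,\delta H_{II}$, where $\ell_{IJ}=\partial^2\ell/\partial V_I\partial V_J$. A positive Hessian thus requires $g_I>0$, which we now assume.

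In a column $s>r$ we have $\delta D_{Is}=g_Ie_{Is}$ and $\delta H_{Is}=g_Ib_{Is}$. In a row $I>r$ we have $\delta Z_{Is}=g_s\,\delta W_{Is}$.

For $I<J\le r$, write $u_{IJ}=p+ip'$ and $o_{IJ}=q+iq'$. Then
\begin{align*}
e_{IJ}&=pw_J+qw_I, & e_{JI}&=-pw_I-qw_J,\\
b_{IJ}&=p'z_J+q'w_I, & b_{JI}&=p'z_I-q'w_J,
\end{align*}
and $\delta D$, $\delta H$ follow from $e$, $b$ by exchanging $z$ and $w$. These two entries contribute
\begin{align*}
&g_Ie_{IJ}^2+g_Je_{JI}^2+p^2(g_I-g_J)(w_I^2-w_J^2) &&\text{to } Q_e,\\
&g_Ib_{IJ}^2+g_Jb_{JI}^2-p'^2(g_Ig_J-1)(g_Iw_I^2+g_Jw_J^2) &&\text{to } Q_m .
\end{align*}

These formulas show that $e$ and $b$ are coordinates on the space of variations. Define the complex symmetric $r\times r$ matrix
\begin{equation}
\chi_{IJ}=w_J(e+ib)_{IJ}+w_I(e+ib)_{JI}.
\end{equation}
For $I<J$ it equals $p(w_J^2-w_I^2)+ip'(g_Iw_I^2+g_Jw_J^2)$. Collecting all terms,
\begin{align}
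Q_e&=\sum_{I\le r}g_I|e^I|^2+\sum_{I>r}\sum_sg_se_{Is}^2+R_e,\label{Qe}\\
Q_m&=\sum_{I\le r}g_I|b^I|^2+\sum_{I>r}\sum_sg_s^{-1}b_{Is}^2-R_m,\label{Qm}
\end{align}
where
\begin{align}
R_e&=\frac14\sum_{I,J}\ell_{IJ}\re\chi_{II}\re\chi_{JJ}
+\sum_{I<J}\frac{g_I-g_J}{w_I^2-w_J^2}(\re\chi_{IJ})^2,\\
R_m&=\sum_I\frac{g_I^2-1}{4g_Iw_I^2}(\im\chi_{II})^2
+\sum_{I<J}\frac{g_Ig_J-1}{g_Iw_I^2+g_Jw_J^2}(\im\chi_{IJ})^2 .
\end{align}
The form $Q_m$ is always positive definite, because the contribution of the pair $I<J$ equals $(p'^2+q'^2)(g_Iw_I^2+g_Jw_J^2)$. When $Q_e$ is positive definite too, $Z$ is a local coordinate and $U$ is smooth near the rest state.

A plane wave with unit normal $n$ and speed $v$ obeys
\begin{equation}\label{wave}
v\,b=n\times e,\qquad v\,\delta D=-n\times\delta H .
\end{equation}
Eliminating $b$ gives a symmetric eigenvalue problem, whose largest eigenvalue $v^2$ is the maximum of $Q_m(n\times e)/Q_e(e)$. So, for every $N$, the theory is causal if and only if at each generic rest state
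\begin{equation}\label{criterion}
g_I>0,\qquad Q_e>0,\qquad Q_e(e)\ge Q_m(n\times e)\quad\text{for all $e$ and all unit $n$.}
\end{equation}
As a check, take $N=1$ and $n$ orthogonal to the background field. Then $v^2=1/\ell'^2$ or $v^2=\ell'/(\ell'+2V\ell'')$, as in \cite{RT2}.

\paragraph{Causal theories}
Suppose that $\ell$ is convex and that all $g_I\ge1$. The gradient of a convex function is monotone. Applied to $V$ and to its image under a transposition, this gives $(g_I-g_J)(V_I-V_J)\ge0$. Hence $R_e\ge0$ and $R_m\ge0$. Since $|n\times e^I|\le|e^I|$, the criterion (\ref{criterion}) follows from (\ref{Qe}) and (\ref{Qm}), for every $N$.

Conversely, let $N\le2$ and assume (\ref{criterion}). Every nonzero null vector has the form $m=m'+i\,n\times m'$, with $n$ a unit vector and $m'$ real and orthogonal to $n$. For any $a_I\in\mathbb C$, the choice $e^I+ib^I=a_Im$ satisfies $b=n\times e$ and $|b^I|=|e^I|$. So $R_e+R_m\ge0$ whenever
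\[
\chi_{IJ}=a_I\,(w_Jm_J)+a_J\,(w_Im_I).
\]
The components $m_1,m_2$ are arbitrary, since $m_3$ can be chosen to make $m$ null. Every complex quadratic form in at most two variables is a product of linear forms, so every symmetric $\chi$ occurs. Real diagonal $\chi$ gives $(\ell_{IJ})\ge0$, and imaginary diagonal $\chi$ gives $g_I\ge1$. By continuity these hold for all $V_I>0$.

The two conditions say that the homogeneous symmetric function $\nu=\ell-\sum_IV_I$ is convex and nondecreasing. Its gradient is then bounded, because $\sum_I\partial_I\nu\le\nu(1,\dots,1)$. So $\nu(|V_1|,\dots,|V_r|)$ extends to a seminorm on $\mathbb R^r$ which is invariant under permutations and sign changes. Its kernel is an invariant subspace, so it is either zero or a norm. We call such a norm {\it symmetric}. Conversely, a symmetric norm is convex and nondecreasing for $V_I>0$. We conclude as follows.

\medskip\noindent
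{\bf Result 2.} {\it For $N\le2$, the theory generated by $\ell$ is causal if and only if
\begin{equation}\label{norm}
\ell(V)=\sum_{I=1}^rV_I+\|V\| ,
\end{equation}
where $\|\cdot\|$ is a symmetric norm or zero. For $N\ge3$, (\ref{norm}) is sufficient, and (\ref{criterion}) is necessary and sufficient.}
\medskip

For $N=1$ the only choice is $(e^\gamma-1)|V|$ with $\gamma\ge0$. For $N\ge2$ the causal theories form an infinite-dimensional family.

\paragraph{Global energy density}
The parameters in (\ref{typeI}) need not cover phase space. We now extend each theory (\ref{norm}) to all $Z$, and here the norm need not be smooth. We use the coupling matrices of linear theories \cite{GZ} as auxiliary fields. This idea appears in \cite{ABMZ,LMSS,RT2}; what we add is a convex set over which to extremize.

Let $M$ be a positive symmetric real-linear map of $\mathbb C^N=\mathbb R^{2N}$ which preserves the symplectic form $\im\zeta^\dagger\zeta'$. It acts on each column of $Z$. Such maps correspond to pairs of real symmetric $N\times N$ matrices $G>0$ and $\Theta$, through
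\begin{align}
\tfrac12\ip{Z}{MZ}&=\tfrac12(D-\Theta B)\cdot G^{-1}(D-\Theta B)+\tfrac12B\cdot GB\nonumber\\
&=\max_E\,[E\cdot D-\mathcal L_M(E,B)],\label{leg}\\
\mathcal L_M&=\tfrac12E\cdot GE-\tfrac12B\cdot GB+E\cdot\Theta B=\re\Tr(\mathcal N\varphi),
\end{align}
where $\mathcal N=G-i\Theta$ and $\varphi$ is defined in (\ref{closed}). The eigenvalues $\mu_1\ge\mu_2\ge\dots$ of $M$ come in reciprocal pairs. Define
\begin{equation}\label{global}
\mathcal C=\Big\{M:\ \sum_{I=1}^r\mu_IV_I\le\ell(V)\ \text{ for all }V_I\ge0\Big\},\qquad
U(Z)=\min_{M\in\mathcal C}\tfrac12\ip{Z}{MZ}.
\end{equation}
The set $\mathcal C$ contains the identity and is invariant under conjugation by $\mathrm U(N)$. It is compact, since $\mu_1\le\kappa\equiv\ell(1,0,\dots,0)$. In particular $U>0$ for $Z\ne0$.

The key fact is that $\mathcal C$ is convex in the coordinates $(G,\Theta)$. Ky Fan's principle \cite{Fan} states that $\mu_1+\dots+\mu_k$ is the maximum of $\sum_{I\le k}\ip{\zeta_I}{M\zeta_I}$ over orthonormal $\zeta_I\in\mathbb R^{2N}$. After ordering the $V_I$ and summing by parts, it shows that $M\in\mathcal C$ exactly when
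\begin{equation}\label{fan}
\sum_{I=1}^rV_I\ip{\zeta_I}{M\zeta_I}\le\ell(V)\qquad\text{for all $V_I\ge0$ and all orthonormal }\zeta_I .
\end{equation}
By (\ref{leg}), each $\ip{\zeta}{M\zeta}$ is a maximum of affine functions of $(G,\Theta)$. So each inequality in (\ref{fan}) defines a convex set.

For the same reason (\ref{leg}) is jointly convex in $(D,G,\Theta)$ at fixed $B$. Its minimum $U$ over the convex set $\mathcal C$ is therefore convex in $D$, and by duality it is convex in $B$. Also $\frac\kappa2\ip ZZ-U$ is convex, being a maximum of nonnegative quadratic forms. The Hessian of this last function, taken as a distribution, is positive semidefinite and has diagonal entries at most $\kappa$. All its entries are thus bounded, and $U$ has a Lipschitz continuous gradient.

If $M$ is a minimizer at $Z$, its quadratic form touches $U$ from above at $Z$. Hence
\begin{equation}
W=MZ .
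\end{equation}
Since $M$ is symplectic, condition (c) of (\ref{cond}) holds at every $Z$. Conditions (a), (b) and (d) follow from the invariance and homogeneity of (\ref{global}). So the conformal algebra holds on all of phase space.

Next we show that (\ref{global}) contains the solution (\ref{typeI}), (\ref{ell}). Where $\ell$ is not differentiable, $g$ denotes a subgradient. By duality we may take $\Omega$ to be the standard embedding. Let $M$ have $\Theta=0$ and $G=\diag(g_1,\dots,g_r,1,\dots,1)$. Then $W=MZ$ in (\ref{typeI}). Also $M\in\mathcal C$, because $g_I\ge1$ and $g\cdot V'\le\ell(V')$ for all $V'_I\ge0$. Since $E+iB=wO$, we have $\varphi=\diag(V_I)$. Now apply (\ref{fan}) with $\zeta_I$ along the magnetic axes. For every $M'\in\mathcal C$ it gives
\begin{equation}\label{value}
\mathcal L_{M'}(E,B)=\sum_IG'_{II}V_I\le\ell(V)=\mathcal L_M(E,B).
\end{equation}
By (\ref{leg}), $\frac12\ip{Z}{M'Z}\ge E\cdot D-\mathcal L_M(E,B)=\frac12\ip{Z}{MZ}$. So $M$ is a minimizer, and the two definitions of $U$ and $W$ agree.

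\paragraph{Lagrangian and shock waves}
Let $M$ be a minimizer at an arbitrary $Z$, and let $E=\re MZ$. The derivative of (\ref{leg}) along the segment from $(G,\Theta)$ to another point $(G',\Theta')$ of $\mathcal C$ is $\mathcal L_M(E,B)-\mathcal L_{M'}(E,B)$, and it must be nonnegative. So $M$ also attains the maximum in
\begin{equation}\label{lag}
\mathcal L(E,B)=\max_{M\in\mathcal C}\re\Tr(\mathcal N\varphi).
\end{equation}
Together with (\ref{leg}), this gives $U=\max_E(E\cdot D-\mathcal L)$. Since $\mathcal L$ is convex in $E$, it is the Lagrangian of the theory. By (\ref{value}) it determines $\ell$, so different norms give different theories.

Consider two states with minimizers $M$ and $M'$, and let $\Delta$ denote their difference. Expanding the quadratic form $\mathcal L_M$ gives
\[
\mathcal L(E',B')\ge\mathcal L_M(E',B')=\mathcal L(E,B)+D\cdot\Delta E-H\cdot\Delta B+\mathcal L_M(\Delta E,\Delta B).
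\]
Adding the same inequality with the states exchanged, we get
\begin{equation}\label{mono}
\Delta D\cdot\Delta E-\Delta H\cdot\Delta B\ge(\mathcal L_M+\mathcal L_{M'})(\Delta E,\Delta B).
\end{equation}
Suppose the states are joined by a shock of speed $|v|>1$. The jumps then obey (\ref{wave}), which makes the left side of (\ref{mono}) vanish. On the right side the $\Theta$ terms vanish because $\Theta$ is symmetric. What remains is at least $\frac12(1-v^{-2})\Delta E\cdot(G+G')\Delta E$. Hence $\Delta E=\Delta B=0$, and by duality $\Delta H=\Delta D=0$. So no shock, of any amplitude, moves faster than light.

\paragraph{A Lagrangian in closed form}
Take $\|V\|=(e^\gamma-1)\sum_I|V_I|$ with $\gamma\ge0$. Then $\mathcal C$ is given by $\mu_1\le e^\gamma$, that is, by $M+M^{-1}\le2\cosh\gamma$.

Write $|\eta|_G^2=\eta^\dagger G^{-1}\eta$. For a single column $\zeta=D+iB$ we have
\[
\ip{\zeta}{M\zeta}=|D-i\mathcal NB|_G^2,\qquad
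\ip{\zeta}{M^{-1}\zeta}=\ip{i\zeta}{Mi\zeta}=|B+i\mathcal ND|_G^2 .
\]
By the parallelogram law their sum is $\frac12|(1-\mathcal N)\zeta|_G^2+\frac12|(1+\bar{\mathcal N})\zeta|_G^2$. Inserting $1+\bar{\mathcal N}=1-\mathcal N+2G$ gives
\[
\ip{\zeta}{(M+M^{-1}-2)\zeta}=|(1-\mathcal N)\zeta|_G^2 .
\]
A matrix and its adjoint have the same operator norm. So $M\in\mathcal C$ exactly when $(1-\mathcal N)(1-\mathcal N)^\dagger\le2(\cosh\gamma-1)G$. Since $\mathcal N+\mathcal N^\dagger=2G$, this is
\[
(\mathcal N-\cosh\gamma)(\mathcal N-\cosh\gamma)^\dagger\le\sinh^2\gamma .
\]
Thus $\mathcal N=\cosh\gamma+T\sinh\gamma$, where $T$ is any complex symmetric matrix of operator norm at most one; $G>0$ is then automatic. Write $\varphi=\Omega\Sigma\Omega^T$ by Takagi's theorem. The maximum of $\re\Tr T\varphi$ is $\Tr\Sigma=\Tr\sqrt{\varphi\bar\varphi}$, and it is attained at $T=\bar\Omega\Omega^\dagger$. So (\ref{lag}) reduces to (\ref{closed}). This completes the proof of our last statement.

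\medskip\noindent
{\bf Result 3.} {\it For every $N$ and every symmetric norm on $\mathbb R^r$, the energy density (\ref{global}) is positive, is $\mathrm U(N)$ invariant and has a Lipschitz continuous gradient. It satisfies the conformal algebra on all of phase space, extends the theory (\ref{norm}), and admits no superluminal shock. Different norms give different theories, and the norm $(e^\gamma-1)\sum_I|V_I|$ gives the Lagrangian (\ref{closed}).}

\end{document}
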